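\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\def\IN{\mathbb{N}}
\def\IZ{\mathbb{Z}}
\def\IR{\mathbb{R}}
\def\In{\subseteq}
\def\C{\mathsf{C}}
\def\WKL{\mathsf{WKL}}
\def\DR{\mathsf{DR}}
\def\ADR{\mathsf{ADR}}
\def\leqW{\leq_{\mathrm{W}}}
\def\equivW{\equiv_{\mathrm{W}}}

\title{Loops, Double Rays and Ubiquity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a planar digraph of maximum degree three that contains $k$ disjoint directed double rays for every $k$, but not infinitely many. Hence Halin's theorem on double rays fails for digraphs, for vertex-disjoint as well as for edge-disjoint rays. This answers a question of Bowler, Carmesin and Pott and decides the last case in the classification of ubiquitous oriented double rays by Gut, Krill and Reich. The method is to let a digraph execute an infinite loop with one binary choice per round. Our main tool states that disjoint rays of opposite directions have to follow the same run of this loop. It also shows that containing infinitely many disjoint directed double rays is a complete analytic property of planar subcubic digraphs, and that finding such rays is Weihrauch equivalent to choice on Baire space.
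\end{abstract}

\maketitle

\section{Introduction}

This article is about the step from arbitrarily many to infinitely many disjoint infinite paths in a digraph. An {\em out-ray} is a path $v_0\to v_1\to\cdots$, an {\em in-ray} is a path $\cdots\to v_1\to v_0$, and a {\em directed double ray} is a path $\cdots\to v_{-1}\to v_0\to v_1\to\cdots$. The vertices of a path are always distinct, and {\em disjoint} means vertex-disjoint. A graph or digraph $F$ is called {\em ubiquitous} if every graph or digraph, respectively, that contains $k$ disjoint copies of $F$ for each $k\in\IN$ contains infinitely many disjoint copies.

Halin proved that the ray \cite{Hal65} and the double ray \cite{Hal70} are ubiquitous. For rays, the directed and the edge-disjoint versions hold as well (see \cite{BGS23}). The edge-disjoint version for undirected double rays was conjectured by Andreae and proved by Bowler, Carmesin and Pott \cite{BCP15}. Figure~\ref{fig:halin} lists the eight variants.

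\begin{figure}[h]
\centering
\begin{tabular}{l|cc}
{\bf type of path} & {\bf vertex-disjoint} & {\bf edge-disjoint}\\\hline
undirected ray & $+$ & $+$\\
directed ray & $+$ & $+$\\
undirected double ray & $+$ & $+$\\
directed double ray & $-$ & $-$
\end{tabular}
\caption{Variants of Halin's theorem. The last row is proved here.}
\label{fig:halin}
\end{figure}

\noindent
The last row corresponds to the following question.

\begin{question}
\label{question}
If a digraph contains $k$ vertex-disjoint (edge-disjoint) directed double rays for every $k$, does it contain infinitely many?
\end{question}

\noindent
The edge version was asked in \cite{BCP15}. Both versions are left open by Barnes, Goh and Shore \cite{BGS23} in their analysis of the logical strength of Halin's theorems. The closest result that we know of is due to Gut, Krill and Reich \cite{GKR23}. They call a vertex of an arbitrarily oriented double ray a {\em turn} if it has in-degree or out-degree two, and they prove that an oriented double ray with at least one turn is ubiquitous if and only if its number of turns is finite and odd. They state the case without turns, which is the vertex version of Question~\ref{question}, as an open problem. We are not aware of an earlier solution of either version. We answer both with a single example. A digraph is {\em subcubic} if every vertex is incident with at most three edges.

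\begin{thm}[Non-ubiquity]
\label{thm:main}
There is a planar subcubic digraph that contains $k$ vertex-disjoint directed double rays for every $k\in\IN$, but not infinitely many edge-disjoint ones.
\end{thm}

\noindent
Our approach has parallels in Brattka's work on infinite loops \cite{Bra26}, where the infinite runs of a loop are treated as the inverse limit of its finite runs. Two ideas from that work have analogues in the construction. Firstly, all non-deterministic choices of a run can be collected in a single {\em advice}, which for binary choices is a point of Cantor space \cite[Theorem~5.1]{Bra26}. Secondly, finite runs of every length are no substitute for one infinite run. This is witnessed by a subroutine whose first answer starts a countdown \cite[Example~6.2]{Bra26}.

We build a digraph that executes a loop with one binary choice per round, and we prove that an in-ray and all out-rays that avoid it obey the same advice. Every digit $1$ of the advice makes room for one more double ray. In this way the runs of any loop with countably many options per step can be turned into families of double rays. We describe such a loop by the tree of its finite runs, where a {\em tree} is a non-empty set of words that is closed under prefixes.

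\begin{thm}[Loops in digraphs]
\label{thm:loops}
From a tree $S\In\IN^*$ one can compute a planar subcubic digraph $G_S$ such that for all $k\geq1$:
\begin{enumerate}
\item $G_S$ contains $k$ disjoint directed double rays if and only if $S$ contains a word of length $k$,
\item $G_S$ contains infinitely many disjoint directed double rays if and only if $S$ has an infinite path.
\end{enumerate}
Both statements also hold for edge-disjoint double rays.
\end{thm}

\noindent
Theorem~\ref{thm:main} is the case of the countdown, that is, of the tree of strictly decreasing words.

Two further ideas have well-known precedents. That two paths of opposite directions can control each other is the principle of the switch of Fortune, Hopcroft and Wyllie \cite{FHW80}. Winding and homotopy are standard obstructions to disjoint paths in cylinders and planar digraphs \cite{RS86,Sch94}. The proofs of Theorems~\ref{thm:main} and~\ref{thm:loops} are self-contained. The results of \cite{Bra26} are used only in the last section.

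We begin in Section~\ref{sec:crossing} with a lemma on paths in a cylinder. Section~\ref{sec:rounds} defines the digraphs, and Section~\ref{sec:advice} shows that disjoint rays share their advice. The two theorems above are derived in Section~\ref{sec:ubiquity}. Section~\ref{sec:complexity} determines how hard it is to recognize and to find infinite families of double rays.

\section{Crossing paths on a cylinder}
\label{sec:crossing}

All the topology that we need is contained in one application of the intermediate value theorem. We fix $L,H>0$ and consider the cylinder $(\IR/L\IZ)\times[0,H]$ with coordinates $(\theta,h)$. Its {\em inner} and {\em outer boundary} are given by $h=0$ and $h=H$.

A {\em track} is the image in the cylinder of the graph of a continuous piecewise linear function $f:[p,q]\to[0,H]$ with slopes $\pm1$ and $f(p),f(q)\in\{0,H\}$. It is directed by increasing $\theta$. The graph of $f$ and its horizontal translates by multiples of $L$ are the {\em lifts} of the track. We call the track an {\em ascent}, a {\em descent}, a {\em low arc} or a {\em high arc} if $(f(p),f(q))$ equals $(0,H)$, $(H,0)$, $(0,0)$ or $(H,H)$, respectively.

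\begin{lem}[Crossing]
\label{lem:crossing}
Any lifts of two disjoint tracks satisfy the following.
\begin{enumerate}
\item If one is an ascent from $(x,0)$ to $(x',H)$, the other one is a descent from $(y',H)$ to $(y,0)$, and $x<y$, then
\[x+H\leq x'<y'\leq y-H.\]
\item If one is a low arc over $[p,q]$ and the other one is a descent that ends in $(y,0)$, then $y\notin[p,q]$.
\item If one is a high arc over $[p,q]$ and the other one is an ascent that ends in $(x',H)$, then $x'\notin[p,q]$.
\end{enumerate}
\end{lem}
\begin{proof}
Let the two lifts be the graphs of $f$ and $g$, in the order in which they are mentioned.

(1) The first and the last inequality hold because the slopes are $\pm1$. Suppose that $y'\leq x'$. Then $u:=\max(x,y')\leq v:=\min(x',y)$, and both functions are defined on $[u,v]$. We have $f(u)=0$ or $g(u)=H$, and hence $f(u)\leq g(u)$. We also have $f(v)=H$ or $g(v)=0$, and hence $f(v)\geq g(v)$. Thus the graphs meet, which is a contradiction.

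(2) Let the descent start in $(y',H)$ and suppose that $y\in[p,q]$. Both functions are defined on $[u,y]$ for $u:=\max(p,y')$. As before $f(u)\leq g(u)$, whereas $f(y)\geq0=g(y)$. Again the graphs meet.

(3) This follows from (2) by the reflection $h\mapsto H-h$.
\end{proof}

\section{Rounds and junctions}
\label{sec:rounds}

In this section we associate a digraph $D_T$ with every binary tree $T\In\{0,1\}^*$. By $[T]$ we denote the set of infinite paths of $T$, by $X|_t$ the prefix of length $t$ of $X$, and by $w(\sigma)$ the number of digits $1$ in a finite or infinite word $\sigma$.

The words of length $t$ are the possible states of the loop before round $t$. We arrange them on a circle with the help of {\em addresses} $a(\sigma)\in\IZ/2^{|\sigma|}\IZ$. The empty word has address $0$, and
\begin{equation}
\label{eq:address}
a(\sigma b):\equiv-(2a(\sigma)+b)\pmod{2^{|\sigma|+1}}
\end{equation}
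for $b\in\{0,1\}$. By induction, $a$ maps $\{0,1\}^t$ bijectively onto $\IZ/2^t\IZ$. The minus sign reverses the circle from one round to the next, and this will be essential.

\begin{defi}[Rounds]
For $t\in\IN$ the {\em round} $R_t$ is a finite digraph drawn in the cylinder with
\[L:=32\cdot2^t\quad\mbox{and}\quad H:=\tfrac12(L-11).\]
For every word $\sigma b\in T$ with $|\sigma|=t$ and $b\in\{0,1\}$ we put $c:=32a(\sigma)+8b$ and draw the following straight segments with {\em label} $\sigma b$.
\begin{enumerate}
\item For each $r=1,\dots,w(\sigma)$ and $\varepsilon:=4+2^{-r}$ we draw an {\em in-wire} from $(c-\varepsilon-H,H)$ to $(c-\varepsilon,0)$ and an {\em out-wire} from $(c+\varepsilon,0)$ to $(c+\varepsilon+H,H)$.
\item If $b=1$, then we also draw an in-wire from $(c+1-H,H)$ to $(c,1)$ and an out-wire from $(c,1)$ to $(c-1+H,H)$. These two wires have {\em offset} $\varepsilon:=-1$, and their common end is called a {\em tip}.
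\end{enumerate}
The ends of wires on the boundary are called {\em ports}. The vertices of $R_t$ are the ports and the points that lie on two wires. The edges are the pieces into which the vertices cut the wires, directed by increasing $\theta$.
\end{defi}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.3]
\draw[gray] (-13,0)--(21,0);
\draw[->] (-11.5,7)--(-4.5,0);
\draw[->] (4.5,0)--(11.5,7);
\draw[->,very thick] (-3.5,7)--(3.5,0);
\draw[->,very thick] (12.5,0)--(19.5,7);
\draw[->,very thick] (2,7)--(8,1)--(14,7);
\node at (-0.5,-1.2) {\small in-ports};
\node at (8.5,-1.2) {\small out-ports};
\end{tikzpicture}
\caption{The wires with labels $\sigma0$ (thin) and $\sigma1$ (thick) near the inner boundary, for $w(\sigma)=1$. Other wires are omitted.}
\label{fig:round}
\end{figure}

\noindent
Figure~\ref{fig:round} shows a part of a round. A port is an {\em in-port} or an {\em out-port} according to the type of its wire, and it is {\em inner} or {\em outer} according to its boundary. A port of a wire with label $\sigma b$ has {\em state} $\sigma$ if it is inner, and state $\sigma b$ if it is outer. The ports on one boundary that have the same type and state form a {\em block}, which may be empty. Since $-2H\equiv11\pmod L$, the blocks are located as listed in Figure~\ref{fig:ports}.

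\begin{figure}[htb]
\centering
\begin{tabular}{l|l|c|c}
{\bf boundary} & {\bf block} & {\bf coordinate} & {\bf range}\\\hline
inner & in-ports of state $\sigma$ & $\theta-32a(\sigma)$ & $(-5,4)$\\
inner & out-ports of state $\sigma$ & $\theta-32a(\sigma)$ & $(4,13)$\\\hline
outer & out-ports of state $\sigma0$ & $\theta-32a(\sigma)-H$ & $(4,5)$\\
outer & in-ports of state $\sigma0$ & $\theta-32a(\sigma)-H$ & $(6,7)$\\
outer & out-ports of state $\sigma1$ & $\theta-32a(\sigma)-H$ & $[7,13)$\\
outer & in-ports of state $\sigma1$ & $\theta-32a(\sigma)-H$ & $(14,20]$
\end{tabular}
\caption{Positions of the ports modulo $L$.}
\label{fig:ports}
\end{figure}

\begin{lem}[Layout]
\label{lem:layout}
Every round has the following properties, where the boundaries are read in the direction of increasing $\theta$.
\begin{enumerate}
\item On the inner boundary the states appear in the cyclic order of increasing addresses. The in-block of each state precedes its out-block.
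\item On the outer boundary the states appear in the cyclic order of decreasing addresses. The out-block of each state precedes its in-block.
\item Two wires of the same type are disjoint. Two wires with the same label are disjoint, unless they form a tip.
\end{enumerate}
\end{lem}
\begin{proof}
Statements (1) and (2) can be read off Figure~\ref{fig:ports}. For (2) we use that the states $\sigma b$ appear in the order of $2a(\sigma)+b\equiv-a(\sigma b)$.

Wires of the same type are parallel and have different outer ports, so they are disjoint. If an out-wire and an in-wire with the same label and with offsets $\varepsilon,\varepsilon'$ meet at height $h$, then $2h\equiv-(\varepsilon+\varepsilon')\pmod L$. Since $0\leq2h\leq L-11$, this is impossible for $0<\varepsilon+\varepsilon'<10$. In the only other case $\varepsilon=\varepsilon'=-1$, and the wires meet exactly in their tip.
\end{proof}

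\noindent
Next we connect the rounds. For $\tau\in T$ of length $t+1$, the round $R_t$ has $w(\tau)$ outer out-ports of state $\tau$. For each $b$ with $\tau b\in T$, the round $R_{t+1}$ has $w(\tau)$ inner out-ports on wires with label $\tau b$, and these have state $\tau$ too. The same holds for in-ports.

\begin{defi}[Junctions]
Let $\tau\in T$ have length $t+1$. The {\em out-junction} of $\tau$ is drawn in a rectangle. On its lower side we place the outer out-ports of $R_t$ of state $\tau$, in the order of increasing $\theta$. On its upper side we place the inner out-ports of $R_{t+1}$ of state $\tau$, in the order of decreasing $\theta$. On both sides the ports are equally spaced.

For each $b$ with $\tau b\in T$ we match the ports on the lower side with the ports of label $\tau b$ on the upper side by $w(\tau)$ disjoint straight segments, called {\em $b$--links}. Every crossing of a $0$--link with a $1$--link becomes a vertex, and all edges are directed upwards. The {\em in-junction} of $\tau$ is defined in the same way with in-ports, and its edges are directed downwards.

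The digraph $D_T$ is the union of all rounds and all junctions.
\end{defi}

\begin{lem}[Planarity]
\label{lem:planar}
The digraph $D_T$ is planar, and all its in-degrees and out-degrees are at most two. At each vertex of degree four the two incoming edges are neighbors in the drawing.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:layout}, the cyclic sequence of blocks on the outer boundary of $R_t$ is the reverse of the one on the inner boundary of $R_{t+1}$. Hence we can draw the rounds in concentric annuli, with every second one mirrored, and place the junctions in disjoint rectangles between them.

A port is incident with one edge of its wire and with at most two links, and a tip has degree two. Every other vertex is a crossing of two wires or of two links. Its incoming edges both come from the left, both from below, or both from above.
\end{proof}

\section{Disjoint rays and their advice}
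\label{sec:advice}

We now show that an out-ray and an in-ray of $D_T$ can avoid each other only by following one run of the loop. We say that a vertex lies {\em below} $R_t$ if it belongs to an earlier round or is a crossing in a junction before $R_t$. A ray is {\em rooted below} $R_t$ if its first vertex (for an out-ray) or its last vertex (for an in-ray) lies below $R_t$. Every ray is rooted below almost all rounds.

A {\em passage} of such a ray through $R_t$ is a maximal subpath that is contained in $R_t$. It starts in an inner out-port or an outer in-port, and it ends in an inner in-port or an outer out-port. Thus every passage is a track. Edges meet only in vertices, so vertex-disjoint passages are disjoint tracks.

Only finitely many vertices lie in or below $R_t$. Hence an out-ray that is rooted below $R_t$ has at least one ascent through $R_t$, and an in-ray that is rooted below $R_t$ has at least one descent.

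\begin{lem}[One round]
\label{lem:one}
Let $A$ be an ascent and $B$ a descent through $R_t$ that are disjoint. Then the first vertex of $A$ and the last vertex of $B$ have the same state $\sigma$, and the last vertex of $A$ has state $\sigma0$ or $\sigma1$.
\end{lem}
\begin{proof}
Let $\sigma$ be the state of the first vertex of $A$, and let $z:=32a(\sigma)$. We lift $A$ to a path from $(x,0)$ to $(x',H)$ with $x\in z+(4,13)$. We lift $B$ to a path from $(y',H)$ to $(y,0)$ with $x<y<x+L$. Lemma~\ref{lem:crossing}~(1) gives $y>x+2H=x+L-11$, and hence
\[y-L\in(x-11,x)\In z+(-7,13).\]
By Figure~\ref{fig:ports}, all inner in-ports in this range have state $\sigma$, and so $y-L<z+4$. The same lemma now gives
\[z+4<x\leq x'-H<y-2H=y-L+11<z+15.\]
All outer out-ports in this range have state $\sigma0$ or $\sigma1$.
\end{proof}

\noindent
This lemma does not yet control the rays between two rounds, since they may move back and forth there any finite number of times. The reversal in \eqref{eq:address} prevents them from gaining anything in this way.

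\begin{prop}[Two rounds]
\label{prop:two}
Let $P$ be an out-ray and $Q$ an in-ray that are disjoint and rooted below $R_s$. Then for each $t\geq s$ there is a word $\sigma_t\in T$ of length $t$ such that all ascents of $P$ through $R_t$ start in state $\sigma_t$ and all descents of $Q$ through $R_t$ end in state $\sigma_t$. Moreover, $\sigma_t$ is a prefix of $\sigma_{t+1}$.
\end{prop}
\begin{proof}
The words $\sigma_t$ exist by Lemma~\ref{lem:one}, applied to all pairs of an ascent of $P$ and a descent of $Q$.

We fix $t\geq s$. Let $A'$ be the first ascent of $P$ through $R_{t+1}$, and let $A$ be the last ascent of $P$ through $R_t$ before $A'$. Let $B'$ be a descent of $Q$ through $R_{t+1}$. By Lemma~\ref{lem:one}, the state $\tau$ of the last vertex of $A$ extends $\sigma_t$. So it suffices to prove that $\tau=\sigma_{t+1}$. Suppose that this is false.

For words $\kappa$ of length $t+1$ we define $d(\kappa)\in\{0,\dots,2^{t+1}-1\}$ by
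\[d(\kappa)\equiv a(\sigma_{t+1})-a(\kappa)\pmod{2^{t+1}}.\]
Then $d(\sigma_{t+1})=0$ and $d(\tau)>0$.

Between $A$ and $A'$ the ray $P$ has no ascent through $R_{t+1}$. It has no descent through $R_t$ either, because it would need a further ascent through $R_t$ in order to reach $A'$. All edges of a junction point in the same vertical direction, and all its ports have the same state. Therefore this part of $P$ repeats the pattern
\begin{center}
out-junction, low arc in $R_{t+1}$, in-junction, high arc in $R_t$
\end{center}
a finite number of times, possibly zero, and then reaches $A'$ through a last out-junction. We prove by induction that the state $\kappa$ of each of these out-junctions satisfies
\begin{equation}
\label{eq:invariant}
0<d(\kappa)\leq d(\tau).
\end{equation}
This holds for the first one, where $\kappa=\tau$. Assume that it holds for an out-junction of state $\kappa$ that is not the last one.

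The following low arc in $R_{t+1}$ starts in the out-block of $\kappa$. It is disjoint from $B'$, which ends in the in-block of $\sigma_{t+1}$. By Lemma~\ref{lem:crossing}~(2) it cannot pass the end of $B'$. By Lemma~\ref{lem:layout}~(1), the in-blocks that it can reach up to this point belong to the states with $d$--values $d(\kappa)-1,\dots,0$. Hence it ends in a state $\kappa'$ with
\[0\leq d(\kappa')<d(\kappa)\leq d(\tau).\]

The following high arc in $R_t$ starts in the in-block of $\kappa'$. It is disjoint from $A$, since both are passages of $P$, and $A$ ends in the out-block of $\tau$. By Lemma~\ref{lem:crossing}~(3) it cannot pass the end of $A$. By Lemma~\ref{lem:layout}~(2), the out-blocks that it can reach up to this point belong to the states with $d$--values $d(\kappa')+1,\dots,d(\tau)$. Hence the next out-junction satisfies \eqref{eq:invariant} too.

The last out-junction leads to the first vertex of $A'$. Thus its state is $\sigma_{t+1}$, which contradicts \eqref{eq:invariant}.
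\end{proof}

\noindent
The words $\sigma_t$ therefore form an element of the inverse limit of the levels of $T$. This element is the advice, and it bounds the number of rays.

\begin{thm}[Common advice]
\label{thm:advice}
Let $Q$ be an in-ray of $D_T$ that is disjoint from some out-ray. Then there is an $X\in[T]$ with the following properties.
\begin{enumerate}
\item If $P$ is an out-ray that is disjoint from $Q$, and both are rooted below $R_t$, then every ascent of $P$ through $R_t$ starts in state $X|_t$.
\item Every family of disjoint out-rays that avoid $Q$ has at most $w(X)$ members.
\end{enumerate}
\end{thm}
\begin{proof}
(1) For each such $P$, Proposition~\ref{prop:two} yields a path $X_P\in[T]$ with $X_P|_t=\sigma_t$ whenever $P$ and $Q$ are rooted below $R_t$. For large $t$ the word $\sigma_t$ is the state in which the descents of $Q$ through $R_t$ end. Hence $X:=X_P$ does not depend on $P$.

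(2) Let $P_1,\dots,P_n$ be disjoint out-rays that avoid $Q$. We choose $t$ such that they and $Q$ are rooted below $R_t$. Each $P_i$ has an ascent through $R_{t+1}$, and by (1) it reaches this ascent through the out-junction of $X|_{t+1}$. The lower side of this junction has only $w(X|_{t+1})$ ports. Thus $n\leq w(X|_{t+1})\leq w(X)$. If $w(X)$ is finite, then this also excludes infinite families.
\end{proof}

\section{Ubiquity and infinite loops}
\label{sec:ubiquity}

The bound in Theorem~\ref{thm:advice} is attained, and so we can count the double rays of $D_T$ exactly.

\begin{thm}[Counting double rays]
\label{thm:counting}
For every binary tree $T$ and every $k\in\{1,2,\dots,\infty\}$ the following are equivalent:
\begin{enumerate}
\item there is an $X\in[T]$ with $w(X)\geq k$,
\item $D_T$ contains $k$ disjoint directed double rays,
\item $D_T$ contains one in-ray and $k$ out-rays that are pairwise disjoint.
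\end{enumerate}
\end{thm}
\begin{proof}
``(1)$\Rightarrow$(2)'' For every $t$ we keep the wires of $R_t$ with label $X|_{t+1}$, and in the two junctions of $X|_{t+1}$ we keep the $b$--links for the digit $b$ with $X|_{t+2}=X|_{t+1}b$. By Lemma~\ref{lem:layout}~(3), the wires that we keep meet only in tips. The links that we keep are disjoint. They match the remaining outer ports of $R_t$ bijectively with the remaining inner ports of $R_{t+1}$ of the same type.

Starting from a remaining tip, we can therefore follow out-wires and links forwards through all later rounds, and in-wires and links backwards through all later rounds. This yields a directed double ray, and different tips yield disjoint double rays. There is one remaining tip for every digit $1$ of $X$.

``(2)$\Rightarrow$(3)'' We cut one double ray into an in-ray and an out-ray by deleting an edge, and we take an out-ray from each of the others.

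``(3)$\Rightarrow$(1)'' This is Theorem~\ref{thm:advice}~(2).
\end{proof}

\noindent
It remains to lower the degrees and to pass from binary to arbitrary trees. Let $D_T^*$ arise from $D_T$ by replacing every vertex $v$ of degree four with an edge $v^-\to v^+$, where $v^-$ receives the incoming and $v^+$ the outgoing edges of $v$. By Lemma~\ref{lem:planar}, the digraph $D_T^*$ is planar and subcubic.

A directed double ray that meets $v^-$ or $v^+$ uses the edge between them. Hence contracting the new edges gives a bijection between the directed double rays of $D_T^*$ and those of $D_T$, which preserves disjointness in both directions. Moreover, every vertex of a subcubic digraph has in-degree or out-degree at most one. Thus two directed double rays of $D_T^*$ are vertex-disjoint if and only if they are edge-disjoint.

\begin{proof}[Proof of Theorem~\ref{thm:loops}]
Every binary word has a unique form
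\[0^{n_0}1\,0^{n_1}1\cdots0^{n_{k-1}}1\,0^j\]
with $k,j\geq0$. Let $T(S)$ be the tree of those words for which $n_0n_1\cdots n_{k-1}\in S$. For finite $k$, this tree has an infinite path with at least $k$ digits $1$ if and only if $S$ contains a word of length $k$. Its paths with infinitely many digits $1$ correspond to the infinite paths of $S$. By Theorem~\ref{thm:counting}, the digraph $G_S:=D^*_{T(S)}$ satisfies (1) and (2).

Each round and each junction is a finite drawing with rational coordinates that is determined by finitely many levels of $T(S)$. Hence the lists of neighbors of the vertices of $G_S$ can be computed from $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S_0\In\IN^*$ be the tree of all strictly decreasing words. It contains words of every length and has no infinite path. By Theorem~\ref{thm:loops}, the digraph $G_{S_0}$ is as required.
\end{proof}

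\noindent
The directed double ray is the only oriented double ray without turns. Together with the theorem of Gut, Krill and Reich quoted in the introduction, Theorem~\ref{thm:main} gives the complete classification.

\begin{cor}[Oriented double rays]
An oriented double ray is ubiquitous if and only if its number of turns is finite and odd.
\end{cor}

\noindent
Theorem~\ref{thm:counting} for $T(S_0)$ also shows that the failure does not depend on the two halves of a double ray being joined.

\begin{cor}
The disjoint union of an in-ray and an out-ray is not ubiquitous.
\end{cor}

\section{The complexity of finding double rays}
\label{sec:complexity}

One might hope to repair Halin's theorem for digraphs by a stronger, but still elementary, hypothesis. We show that no Borel condition can be necessary and sufficient. In this section a subcubic graph or digraph has vertex set $\IN$, possibly with isolated vertices, and it is given by the finite lists of (in- and out-)neighbors of its vertices.

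For undirected subcubic graphs, the existence of infinitely many disjoint double rays is an arithmetical property. Indeed, by Halin's theorem and K\H{o}nig's lemma it says that for every $k$ there are $k$ vertices that are, for every $n$, the midpoints of $k$ disjoint paths with $2n$ edges.

\begin{prop}[Completeness]
Containing infinitely many disjoint directed double rays is a complete analytic property of subcubic digraphs. Hardness holds already for planar ones that contain $k$ disjoint directed double rays for every $k$.
\end{prop}
\begin{proof}
The property is analytic by its definition. The set of trees $S\In\IN^*$ with an infinite path is complete analytic \cite[Section~27.A]{Kec95}. The tree $S\cup S_0$ contains words of every length, and it has an infinite path if and only if $S$ has one. By Theorem~\ref{thm:loops}, the map $S\mapsto G_{S\cup S_0}$ is the required reduction.
\end{proof}

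\noindent
Finally, we classify the corresponding search problems with respect to Weihrauch reducibility $\leqW$, for which we refer to \cite{BGP21}. We use $\C_{\IN^\IN}$ for the problem of finding a point in a non-empty closed subset of Baire space that is given by negative information. It is equivalent to finding an infinite path in a tree $S\In\IN^*$ that has one. The restriction of the latter problem to binary trees is $\WKL$. The infinite loop $f^\infty$ allows one call of $f$ in each of infinitely many consecutive rounds, and $\WKL^\infty\equivW\WKL$ holds by \cite[Section~5]{Bra26}.

\begin{defi}[Double ray problems]
We consider two problems.
\begin{enumerate}
\item $\DR$: given a subcubic digraph with infinitely many disjoint directed double rays, find a sequence $(\rho_i)_{i\in\IN}$ of disjoint directed double rays $\rho_i:\IZ\to\IN$.
\item $\ADR$: given, in addition, {\em anchors} $(v_i)_{i\in\IN}$ for which there is such a sequence with $\rho_i(0)=v_i$, find one with this property.
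\end{enumerate}
\end{defi}

\begin{thm}[Finding double rays]
$\DR\equivW\C_{\IN^\IN}$ and $\ADR\equivW\WKL$. The same holds for the restrictions to planar digraphs.
\end{thm}
\begin{proof}
We first note that the advice can be computed from a directed double ray of $D_T^*$. We contract the new edges and cut the double ray into an in-ray $Q$ and an out-ray $P$. For each $t$ such that both are rooted below $R_t$, we search along $P$ for an ascent through $R_t$. By Theorem~\ref{thm:advice}~(1), the state of its first vertex is $X|_t$.

The solutions of an instance of $\DR$ form a closed subset of $\IN^{\IN\times\IZ}$ whose complement can be enumerated from the instance. This gives $\DR\leqW\C_{\IN^\IN}$. Conversely, let $S$ be a tree with an infinite path, and let $(\rho_i)$ be a solution for $G_S$. We compute the advice $X\in[T(S)]$ from $\rho_0$. The other double rays provide infinitely many disjoint out-rays that avoid $Q$. Hence $w(X)=\infty$ by Theorem~\ref{thm:advice}~(2), and we can read an infinite path of $S$ off $X$.

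For $\ADR$, a {\em draft of order $n$} consists of $n$ disjoint directed paths with $2n$ edges each and with midpoints $v_0,\dots,v_{n-1}$. There are finitely many drafts of each order, and they can be listed. We call a draft {\em good} if it has extensions of all higher orders. The empty draft is good, every good draft has a good extension of the next order, and the drafts that are not good can be enumerated. So one call of $\WKL$ selects a good extension of a good draft, and an infinite run of this loop yields a solution. Thus $\ADR\leqW\WKL^\infty\equivW\WKL$.

Conversely, given an infinite binary tree $B$, let $T$ consist of the empty word and all words $1\sigma$ with $\sigma\in B$. Let $v_0$ be the tip in $R_0$. By the proof of Theorem~\ref{thm:counting}, it lies on a directed double ray of $D_T^*$. We add infinitely many directed double rays as new components and choose the other anchors on them. The double ray through $v_0$ of any solution yields an advice $X\in[T]$, and hence a path of $B$.
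\end{proof}

\noindent
Thus the difficulty lies in deciding where the double rays are to be placed. Once this is known, an infinite loop of finite choices completes them.

Our construction uses in-rays and out-rays that meet infinitely often, and this is only possible in the presence of directed cycles. The method therefore says nothing about the following case.

\begin{question}
Does every acyclic digraph with $k$ disjoint directed double rays for each $k$ contain infinitely many disjoint directed double rays?
\end{question}

\end{document}
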